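# Line shape of the diabatic states in correlation diagrams versus the Planck constant: The K-CN well and its generalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the vibrational levels of a floppy molecule are plotted against the Planck constant, sharp diabatic lines emerge from a tangle of avoided crossings. We determine their shape for the states of a secondary potential well, such as the linear K-CN isomer. For a fixed potential, with ħ as the only variable, we prove that the displacement of the exact level from the diabatic line, in units of half the tunneling width, obeys the standard Cauchy law as ħ → 0. We also prove that the squared couplings at the avoided crossings satisfy the golden rule, with exponentially small relative error. Both laws hold in any dimension and whatever the classical dynamics outside the well. No random matrix or ergodic hypothesis is made.

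## I. Introduction

Correlation diagrams in which ħ is the varying parameter have long been used to classify the vibrational states of floppy molecules [1,2]. Párraga, Arranz, Benito, and Borondo [3] applied the method to KCN. Within a largely chaotic spectrum they found numerically a set of emerging diabatic lines, and assigned them to regular states. The sharpest ones belong to the linear K-CN minimum and are reproduced by a harmonic formula. Their analysis does not say how sharp these lines are, or how the surrounding chaos affects them.

Mathematically, an approximate regular state need not be close to an eigenstate [4]. Localization of true eigenstates on stable orbits or tori has been obtained by perturbing the Hamiltonian with an additional parameter [5]. For potential wells, the theory of Helffer and Sjöstrand gives exponential upper bounds on the couplings [6]. When the outer region is open, it also gives the decay width [7–9]. A bound molecule has no decay, and its well state meets a dense set of highly excited levels about which little is known.

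Two statistical descriptions of this situation are in use. Random matrix models predict a Cauchy distribution of tunneling shifts [10,11]; see Ref. [12] for a recent review. The golden rule is used to extract tunneling rates from avoided crossings [13]. The Cauchy law has been traced to analyticity by Mello and co-workers [14]. Aizenman and Warzel [15] proved it for Herglotz functions that have real boundary values and a limiting distribution under shifts. That theorem does not apply here, because the level shift is not a Herglotz function of 1/ħ and is not known to have any such distribution.

In this paper both laws are proved for a fixed Hamiltonian, and their scale is identified. To our knowledge, neither was previously established for a general multidimensional potential. The idea is that a complex ħ damps every wave that leaves the well, so that the closed molecule then behaves as an open one. Complex analysis carries this information back to real ħ.

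The paper is organized as follows. Section II introduces the model, the diabatic states and their width, and the estimates at complex ħ. Section III states and proves the two laws and applies them to K-CN. Section IV gives concluding remarks.

## II. Molecular model and calculations

### A. Hamiltonian molecular model

Let $M$ be a closed connected Riemannian manifold of dimension $N$, with a smooth positive density $d\mu$ and a smooth real potential $V$. The Hamiltonian $\widehat H$ is the operator of the quadratic form

$$\int_M\left(\hbar^2|\nabla u|^2+V|u|^2\right)d\mu .$$

The KCN model of Ref. [3], in Jacobi coordinates with $\theta$ periodic, has $d\mu=dR\,d\theta$ and

$$|\nabla u|^2=\frac{|\partial_Ru|^2}{2\mu_1}+\frac12\left(\frac1{\mu_1R^2}+\frac1{\mu_2r_{\rm eq}^2}\right)|\partial_\theta u|^2 .$$

We close the range of $R$ deep inside the classically forbidden region, so that $M$ is a torus.

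We make three assumptions.

- **(H1)** $V$ has a nondegenerate local minimum at $Q_0$, with $V(Q_0)=0$. The *sea* $\Omega=\{V\le0\}\setminus\{Q_0\}$ is nonempty, and $dV\ne0$ on the *shore* $Y=\{V=0\}\setminus\{Q_0\}$.
- **(H2)** The quantum numbers $\mathbf n$ are fixed, and $\omega_{\mathbf n}=\sum_i\omega_i(n_i+\frac12)$ is a simple eigenvalue of the harmonic approximation at $Q_0$.
- **(H3)** The metric, the density, and $V$ are real analytic near $Y$ and near one shortest path from $Q_0$ to $Y$.

Here a path has the Agmon length $\int\max(V,0)^{1/2}dl$. We write $d$ for the corresponding distance from $Q_0$, and $S=\min_Yd>0$ for the barrier action. Nothing is assumed about the motion in the sea.

### B. Diabatic states and couplings

Put $\lambda=1/\hbar$, $B=M\setminus\Omega$, and $\langle u,v\rangle=\int uv\,d\mu$, without complex conjugation. Sobolev norms are denoted by $\|\cdot\|_{\pm1}$.

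By the harmonic approximation [6], the Dirichlet problem on $B$ has a simple eigenvalue $\epsilon=\hbar\omega_{\mathbf n}+o(\hbar)$, at a distance at least $c\hbar$ from the others. The shore contributes only above $c\hbar^{2/3}$, by Eq. (4) below. The normalized eigenfunction $\varphi$, extended by zero, is the diabatic state. Its residual

$$r=(\widehat H-\epsilon)\varphi$$

is a single layer on $Y$, and $\langle r,\varphi\rangle=0$.

To define the sea states we fill the well, as in Ref. [7]. Let $\widetilde H=\widehat H+U$, where $U\ge0$ is smooth, is supported close to $Q_0$, and has $U(Q_0)>0$. Its eigenvalues $\widetilde E_k$ and real orthonormal eigenfunctions $\psi_k$ can be chosen analytic in $\lambda$ [16]. Define

$$u=(\widetilde H-\epsilon)^{-1}r,\qquad \Sigma=-\langle r,u\rangle=\sum_k\frac{\langle r,\psi_k\rangle^2}{\epsilon-\widetilde E_k}. \tag{1}$$

Let $\lambda_j$ be the points where a branch $\widetilde E_j$ crosses $\epsilon$, counted with multiplicity. At each one, the coupling and the relative slope are

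$$t_j=\langle r,\psi_j\rangle,\qquad \nu_j=\partial_\lambda(\epsilon-\widetilde E_j).$$

The number $t_j$ is the usual interaction matrix element [6], so $2|t_j|$ is the two-level gap of an isolated avoided crossing. We shall not need the crossings to be isolated.

### C. Decay width

Use normal coordinates $(y,s)$ at the shore, with $s>0$ in the sea, and write $d\mu=J(y,s)\,dy\,ds$. Fix a small $\eta>0$. Discard the sea beyond $s=\eta$, impose a Dirichlet condition there, and replace $s$ by $\zeta s$ in the remaining collar. This is exterior complex scaling [17]. The form of $\widetilde H-\epsilon$ becomes

$$\begin{aligned}q_\zeta(v,v')={}&\int_B\left[\lambda^{-2}\nabla v\cdot\nabla v'+(V+U-\epsilon)vv'\right]d\mu\\&+\int_0^\eta\!\!\int_Y\left[\lambda^{-2}\left(\zeta^{-2}\partial_sv\,\partial_sv'+g^{ik}\partial_iv\,\partial_kv'\right)+(V-\epsilon)vv'\right]\zeta J\,dy\,ds,\end{aligned}$$

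where $g^{ik}$, $V$, and $J$ in the second line are evaluated at $(y,\zeta s)$. For real $\zeta$ this is the Dirichlet problem with a collar of width $\zeta\eta$.

Let $u_\zeta$ solve $q_\zeta(u_\zeta,\cdot)=\langle r,\cdot\rangle$, and put $\Sigma_\zeta=-\langle r,u_\zeta\rangle$. For a small fixed $b>0$, set

$$\Sigma_+=\Sigma_{1+ib},\qquad \Sigma_-(\lambda)=\overline{\Sigma_+(\bar\lambda)}.$$

For real $\lambda$ we define the diabatic energy $E_{\rm d}$ and the width $\Gamma$ by

$$E_{\rm d}-\tfrac i2\Gamma=\epsilon+\Sigma_+. \tag{2}$$

This is the second-order Feshbach energy of the well state with outgoing waves. It involves the potential only in $B$ and in the thin collar.

### D. Estimates at complex Planck constant

Let $\Lambda$ be large and $\rho=a\Lambda$, with $a$ small compared with $b$. We work in the disc $D=\{|\lambda-\Lambda|\le\rho\}$, whose real diameter is $I$. Write $\lambda=x+i\tau$, $\alpha=\arg\lambda$, and $\sigma=\arg\zeta$. The positive constants $c,C$ may change from line to line, and $e^{o(\Lambda)}$ absorbs powers of $\Lambda$. Put

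$$T(v)=\Lambda^{-2}\|\nabla v\|^2,\qquad \chi=\operatorname{sgn}(V+U)\,\min\left(1,\Lambda^{2/3}\operatorname{dist}(\cdot,Y)\right). \tag{3}$$

By (H1), $|V+U|\ge c\operatorname{dist}(\cdot,Y)$. The one-dimensional Poincaré inequality on normal segments of length $2\Lambda^{-2/3}$ then gives

$$\Lambda^{-2/3}\|v\|^2\le C\,T(v)+C\int\chi\,(V+U)|v|^2d\mu. \tag{4}$$

This holds on $M$, on $B$, and on $B$ with its collar.

**Lemma 1.** *The quantities $\epsilon,\varphi,r$ are analytic in $D$, with $\epsilon=O(\Lambda^{-1})$ and $\epsilon'=O(\Lambda^{-2})$. Moreover,*

$$\|e^{xd}\varphi\|_1\le e^{o(\Lambda)},\qquad \|r\|_{-1}\le e^{-Sx+o(\Lambda)}. \tag{5}$$

*Proof.* On $B$ we have $V\ge0$, so the kinetic form is bounded by the Hamiltonian form. Changing $\Lambda$ to $\lambda$ is therefore a form perturbation of relative size $O(a)$. The relative gap of $\epsilon$ is bounded below. Analytic perturbation theory [16] gives the continuation, with $\langle\varphi,\varphi\rangle=1$ and $\|\varphi\|\le2$. Cauchy's estimate, after decreasing $a$, bounds $\epsilon'$.

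Let $\Phi=(1-\delta)xd$, so that $|\nabla\Phi|\le(1-\delta)x\sqrt V$. Test the eigenvalue equation against $\lambda e^{2\Phi}\bar\varphi$ and take the real part. Since $\operatorname{Re}\lambda^{-1}=x|\lambda|^{-2}$, the arithmetic-geometric mean inequality gives

$$\delta\int_B e^{2\Phi}\left(|\lambda|^{-2}|\nabla\varphi|^2+V|\varphi|^2\right)d\mu\le C\Lambda^{-1}\|e^\Phi\varphi\|^2 .$$

Apply (4) to $e^\Phi\varphi$, with $U$ replaced by the indicator function of $\{d\le\delta\}$. Because $\Lambda^{-1}\ll\Lambda^{-2/3}$, we obtain $\|e^\Phi\varphi\|_1\le e^{C\delta\Lambda}$ for large $\Lambda$. As $\delta$ is arbitrary, the first bound follows. The second follows because $\langle r,v\rangle$ is unchanged when $v$ is cut off to an arbitrarily thin neighborhood of $Y$. ∎

**Lemma 2.** *Suppose $|\zeta-1|\le2b$, $\sigma\ge0$, $\alpha\ge-\sigma/8$, and $\beta=|\alpha|+\sigma>0$. Then $q_\zeta$ is invertible and*

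$$\|u_\zeta\|_1\le\beta^{-1}e^{-Sx+o(\Lambda)}. \tag{6}$$

*If $\alpha\ge0$, then on $K=\{\eta/2<s<\eta\}$,*

$$\|u_\zeta\|_{1,K}\le\beta^{-1}e^{-Sx-c\beta\Lambda+o(\Lambda)}. \tag{7}$$

*Both bounds hold for $u$ when $\alpha>0$, with $\beta=\alpha$. For real $\lambda$, $\operatorname{Im}(\zeta^{3/2}\Sigma_\zeta)\le0$.*

*Proof.* Apart from the term containing $\epsilon$, the form $q_\zeta(v,\bar v)$ has five parts. Their phases are as follows, up to errors $O(\eta\sigma)$.

| Part | Phase |
|---|---|
| Kinetic energy in $B$ | $-2\alpha$ |
| Potential energy in $B$ | $0$ |
| Normal kinetic energy in the collar | $-2\alpha-\sigma$ |
| Tangential kinetic energy in the collar | $-2\alpha+\sigma$ |
| Potential energy in the collar | $-\pi+2\sigma$ |

Also, $\operatorname{Im}\epsilon=O(|\alpha|/\Lambda)$. Hence, for small $\eta$,

$$\operatorname{Re}\left[ie^{-3i\sigma/2}q_\zeta(v,\bar v)\right]\ge c\beta T(v)+c\sigma\!\int|V+U||v|^2d\mu-C\beta\Lambda^{-1}\|v\|^2. \tag{8}$$

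Next, test against $\chi\bar v$, which makes both potential terms positive. The term containing $\nabla\chi$ is at most $C\Lambda^{-1/3}T(v)^{1/2}\|v\|$. Using (4) to absorb it, we get

$$\Lambda^{-2/3}\|v\|^2\le C\,T(v)+C|q_\zeta(v,\chi\bar v)|. \tag{9}$$

This inequality also holds when $\beta=0$. Combining (8) and (9) gives

$$\beta\left[T(v)+\Lambda^{-2/3}\|v\|^2\right]\le C|q_\zeta(v,\bar v)|+C|q_\zeta(v,\chi\bar v)| .$$

The form is symmetric, so it is invertible, with inverse bounded by $C\Lambda^3/\beta$ from $H^{-1}$ to $H^1$. With (5), this proves (6).

For functions supported in $s>\eta/8$, only the last three phases occur, and $V\le-c$. Therefore

$$\operatorname{Re}\left[ie^{i\alpha-3i\sigma/2}q_\zeta(v,\bar v)\right]\ge c\beta\left[T(v)+\|v\|^2\right].$$

Test the equation for $u_\zeta$ against $\chi_0^2e^{2\Phi}\bar u_\zeta$. Here $\chi_0$ rises from 0 to 1 on $\eta/8<s<\eta/4$, and $\Phi$ rises from 0 to $c'\beta\Lambda$ on $\eta/4<s<\eta/2$. For small $c'$ the terms containing $\nabla\Phi$ are absorbed. The terms containing $\nabla\chi_0$ are bounded by $C\|u_\zeta\|_1^2$. This proves (7) when $\beta\Lambda\ge1$, and otherwise (7) follows from (6).

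The same arguments apply to $u$, with $\sigma=0$ and the whole sea in place of the collar.

For real $\lambda$, the right side of (8) is nonnegative by (4). Since $r$ is then real, $q_\zeta(u_\zeta,\bar u_\zeta)=-\overline{\Sigma_\zeta}$, which gives the last assertion. ∎

In particular, $\Sigma_\pm$ are analytic in all of $D$, and $|\Sigma_\pm|\le e^{-2Sx+o(\Lambda)}$.

We shall repeatedly use a polynomial window. On a circle $|z|=\rho_0$, with $t=|\operatorname{Im}z|/\rho_0$, one has $|1-z^2/\rho_0^2|=2t$. Maximizing over $t$ gives

$$\left|1-z^2/\rho_0^2\right|^m\,t^{-2}e^{-At}\le Ce^{-m}\qquad(2\le m\le A/2). \tag{10}$$

**Lemma 3.** *For $\tau>0$,*

$$|\Sigma-\Sigma_+|\le\tau^{-2}e^{-2Sx-c\tau+o(\Lambda)}. \tag{11}$$

*For real $\lambda$, $\ e^{2S\lambda}\Gamma\ge-e^{-c\Lambda}$.*

*Proof.* Let $\chi_1$ equal 1 on $B\cup\{0\le s\le\eta/2\}$ and vanish near and beyond $s=\eta$. Test the equations for $u$ and $u_1$ against $\chi_1u_1$ and $\chi_1u$, respectively. Their difference is

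$$\Sigma-\Sigma_1=\lambda^{-2}\int_K(u_1\nabla u-u\nabla u_1)\cdot\nabla\chi_1\,d\mu .$$

By (7), this satisfies the bound in (11).

For real $\zeta$ and $\alpha>0$, changing $\zeta$ only moves the Dirichlet wall. Hadamard's formula gives

$$\partial_\zeta\Sigma_\zeta=-\frac{\eta}{\lambda^2\zeta^2}\int_Y\left[\partial_su_\zeta(y,\eta)\right]^2J(y,\zeta\eta)\,dy .$$

Both sides are analytic in $\zeta$, so the formula persists for $\sigma>0$, and by continuity for $\alpha=0$, $\sigma>0$. Elliptic regularity at the wall bounds the normal derivative in $L^2(Y)$ by $\Lambda^C\|u_\zeta\|_{1,K}$. Thus

$$|\partial_\zeta\Sigma_\zeta|\le\beta^{-2}e^{-2Sx-c\beta\Lambda+o(\Lambda)}. \tag{12}$$

Integrating from $1$ to $1+ib$ proves (11).

Now let $\lambda$ be real, and put $\zeta=1+z+i\delta$, with $|z|\le b/2$, $\operatorname{Im}z\ge0$, and $0<\delta<b/2$. Integrate (12) first vertically and then horizontally to $1+ib$. This gives

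$$e^{2S\lambda}|\Sigma_\zeta-\Sigma_+|\le(\operatorname{Im}\zeta)^{-2}e^{-c\Lambda\operatorname{Im}\zeta+o(\Lambda)} .$$

Let $p(z)=(1-4z^2/b^2)^m$, with $m$ a small multiple of $\Lambda$. Deforming the diameter onto the semicircle and using (10), we find, uniformly in $\delta$,

$$\int_{-b/2}^{b/2}p\,\zeta^{3/2}\Sigma_\zeta\,dz=\Sigma_+\int_{-b/2}^{b/2}p\,\zeta^{3/2}dz+O(e^{-2S\lambda-c\Lambda}).$$

The left side has nonpositive imaginary part by Lemma 2. As $\delta\to0$, the last integral becomes real and at least $c\Lambda^{-1/2}$. Hence $\operatorname{Im}\Sigma_+\le e^{-2S\lambda-c\Lambda}$. ∎

## III. Results and discussion

Let $E(\hbar)$ be the eigenvalue of $\widehat H$ closest to $\epsilon(\hbar)$. Assume (H1)–(H3).

**Theorem 1 (line shape).** *Choose $\hbar$ uniformly in $(0,\hbar_0)$ and let $\hbar_0\to0$. Then $\Gamma>0$ with probability tending to one, $\hbar\log\Gamma\to-2S$ in probability, and for every real $\xi$,*

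$$\operatorname{Prob}\left(\frac{E-E_{\rm d}}{\Gamma/2}\le\xi\right)\longrightarrow\frac12+\frac1\pi\arctan\xi . \tag{13}$$

For the second result, introduce on $I$ the window

$$w(\lambda)=\left[1-(\lambda-\Lambda)^2/\rho^2\right]^m,\qquad m=\lfloor m_0\Lambda\rfloor,$$

where $m_0>0$ is fixed and sufficiently small. It is close to a Gaussian of width proportional to $\sqrt\Lambda$.

**Theorem 2 (sum rule).** *For every sufficiently large $\Lambda$,*

$$A_\Lambda:=\sum_{\lambda_j\in I}w(\lambda_j)\,e^{2S\lambda_j}\frac{t_j^2}{\nu_j}=\frac{1+O(e^{-c\Lambda})}{2\pi}\int_Iw(\lambda)\,e^{2S\lambda}\,\Gamma(\lambda)\,d\lambda . \tag{14}$$

*Moreover, $\Lambda^{-1}\log A_\Lambda\to0$.*

### A. Emergence of the diabatic lines

We first show that every crossing is transversal. Suppose $|\widetilde E_k-\epsilon|\le\Lambda^{-1}$ at a real $\lambda$. Inequality (9) on $M$ gives $T(\psi_k)\ge c\Lambda^{-2/3}$. The Hellmann–Feynman theorem then yields

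$$\partial_\lambda(\epsilon-\widetilde E_k)=\epsilon'+2\lambda^{-3}\|\nabla\psi_k\|^2\ge c\Lambda^{-5/3}. \tag{15}$$

Each branch therefore passes through this strip at most once. By Weyl's bound, only $O(\Lambda^N)$ branches do so. For $h\le\Lambda^{-1}$ it follows that

$$\left|\{\lambda\in I:\operatorname{dist}(\epsilon,\operatorname{spec}\widetilde H)\le h\}\right|\le Ch\Lambda^{N+2}. \tag{16}$$

Also, $\Sigma$ is meromorphic in $D$. Its poles are real and simple, and each crossing contributes the residue $t_j^2/\nu_j\ge0$.

**Proposition.** *For $\lambda\in I$ outside a set of measure $O(e^{-c\Lambda})$, the level $E$ is simple, its eigenfunction is $\varphi+O(e^{-c\Lambda})$, and*

$$E=\epsilon+\Sigma+O(e^{-2S\lambda-c\Lambda}). \tag{17}$$

*Proof.* The reduction is of the standard type [6]. Exclude the set (16) with $h=e^{-\delta\Lambda}$, where $\delta$ is small. Let $\chi_2$ be supported in $B$ and equal to 1 near $\operatorname{supp}U$.

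Let $\Psi$ be a normalized eigenfunction of $\widehat H$ with eigenvalue within $h/2$ of $\epsilon$. Agmon's estimate gives $[\widehat H,\chi_2]\Psi=O(e^{-c_1\Lambda})$, with $c_1>0$ independent of $\delta$. The resolvent of $\widetilde H$ then shows that $(1-\chi_2)\Psi$ is exponentially small. The gap of the Dirichlet problem shows that $\chi_2\Psi$ is exponentially close to a multiple of $\varphi$. By orthogonality, there is at most one such eigenfunction.

The trial state $\psi=\varphi-u$ satisfies

$$(\widehat H-\epsilon)\psi=Uu,\qquad \langle\psi,(\widehat H-\epsilon)\psi\rangle=\Sigma-\langle u,Uu\rangle .$$

The second identity uses $\langle r,\varphi\rangle=0$. We have $\|u\|_1\le e^{-S\lambda+2\delta\Lambda}$. Agmon decay between $Y$ and $\operatorname{supp}U$ gives $\|Uu\|\le e^{-c_1\Lambda}\|u\|_1$, after decreasing $c_1$ if necessary.

Thus an eigenvalue exists in the window. By the Kato–Temple inequality, it differs from the Rayleigh quotient of $\psi$ by $O(\|Uu\|^2/h)$. Taking $\delta\ll\min(c_1,S)$ proves (17). ∎

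### B. Sum rule for the avoided crossings

Integrate $we^{2S\lambda}\Sigma/(2\pi i)$ around $\partial D$. The result is $A_\Lambda$. The end points of $I$ cause no difficulty, since $w$ vanishes there to high order.

By (10) and (11), we may replace $\Sigma$ by $\Sigma_+$ on the upper arc and by $\Sigma_-$ on the lower arc, with error $O(e^{-c\Lambda})$. Both arcs can then be deformed onto $I$, where $\Sigma_--\Sigma_+=i\Gamma$. Therefore

$$A_\Lambda=\frac1{2\pi}\int_Iwe^{2S\lambda}\Gamma\,d\lambda+O(e^{-c\Lambda}). \tag{18}$$

In particular, $A_\Lambda\le e^{o(\Lambda)}$. To finish the proof of Theorem 2 we need $A_\Lambda\ge e^{-o(\Lambda)}$. Suppose instead that $A_\Lambda\le e^{-\delta\Lambda}$ along a sequence, for some $\delta>0$.

*First, the wave is too small in the sea.* By (16), there is a real $\lambda_0$, within distance 1 of $\Lambda$, such that

$$\operatorname{dist}(\epsilon,\operatorname{spec}\widetilde H)\ge\Lambda^{-C},\qquad \min_j|\lambda_0-\lambda_j|\ge\Lambda^{-C}.$$

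Apply Cauchy's formula at $\lambda_0$ to $we^{S\lambda}u$, viewed as a function with values in $H^1(K)$. The integral over $\partial D$ is exponentially small by (7), its complex conjugate, and (10).

Each crossing contributes the residue $-w(\lambda_j)e^{S\lambda_j}t_j\psi_j/\nu_j$. Since $0\le w\le1$ on $I$, its squared norm is at most $\Lambda^CA_\Lambda$. There are $O(\Lambda^N)$ crossings, and $w(\lambda_0)\to1$. Hence, for some $\delta_1>0$, at $\lambda=\lambda_0$,

$$\|u\|_{1,K}\le e^{-(S+\delta_1)\lambda},\qquad \|u\|_1\le e^{-S\lambda+o(\lambda)}. \tag{19}$$

*Second, this smallness crosses the shore.* We use a Carleman estimate, following the strategy of Ref. [9]. Conjugating $\widehat H-\epsilon$ by $e^{\kappa\lambda s}$ gives the principal symbol

$$P=(p_s+i\kappa)^2+g^{ik}p_ip_k+V .$$

On $\{P=0,\ |s|<\eta\}$ we have $p_s=0$ and $g^{ik}p_ip_k\le\kappa^2+C\eta$. Since $\partial_sV\le-c$, for small $\eta$ and $\kappa>0$,

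$$\{\operatorname{Re}P,\operatorname{Im}P\}=-2\kappa\left(\partial_sV+\partial_sg^{ik}p_ip_k\right)>0 .$$

Under this condition, the Carleman theorem [18, Chap. 7] gives

$$\|e^{\kappa\lambda s}v\|\le C_\kappa\lambda^{1/2}\|e^{\kappa\lambda s}(\widehat H-\epsilon)v\|$$

for $v$ supported in $|s|<\eta$.

The function $\psi=\varphi-u$ solves $(\widehat H-\epsilon)\psi=0$ in this region. Let $v$ be $\psi$ times a cutoff that equals 1 on $-\ell\le s\le\eta/2$ and is supported in $-2\ell<s<\eta$. On the barrier side of this support, $d\ge S-C\ell^{3/2}$. Equations (5) and (19) give

$$\|e^{\kappa\lambda s}v\|\le e^{-S\lambda+o(\lambda)}\left[e^{(\kappa\eta-\delta_1)\lambda}+e^{(C\ell^{3/2}-\kappa\ell)\lambda}\right].$$

Choose $\kappa<\delta_1/(2\eta)$, and then $\ell<\eta/2$ with $C\ell^{1/2}<\kappa/2$. It follows that $\|\psi\|\le e^{-S\lambda}$ on the strip $-\ell/3<s<0$. By (19),

$$\|\varphi\|_{L^2(-\ell/3<s<0)}\le e^{-S\lambda+o(\lambda)}. \tag{20}$$

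*Third, this contradicts the WKB form of $\varphi$.* The shortest path in (H3) meets the strip at a point $Q_1$ with $d(Q_1)<S$. The one-well theorem of Helffer and Sjöstrand [6] states that, near such a nonterminal segment of a shortest path,

$$\varphi=\hbar^{-p}\left[a_0+o(1)\right]e^{-d/\hbar}$$

for some $p$. Here $a_0$ solves the transport equation and has a nonzero Taylor series at $Q_0$. It is analytic when the data are analytic. The theorem is stated for a domain whose boundary avoids $Y$. Moving the wall slightly into the barrier changes $\varphi$ by $O(e^{-S''\lambda})$, with $S''$ arbitrarily close to $S$, which is negligible near $Q_1$.

By (H3), $a_0$ does not vanish identically near $Q_1$. The left side of (20) is therefore at least $e^{-S'\lambda}$ for some $S'<S$. This contradiction proves Theorem 2. ∎

### C. Cauchy profile of the diabatic lines

We now prove Theorem 1. For a small fixed $\delta>0$, define

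$$f=e^{2S\lambda}\Sigma,\qquad f_\pm=e^{2S\lambda}\Sigma_\pm\mp ie^{-\delta\Lambda},\qquad \gamma=\frac{f_--f_+}{2i}.$$

On $I$ we have $\gamma=\frac12e^{2S\lambda}\Gamma+e^{-\delta\Lambda}$, which is positive by Lemma 3. After decreasing $c$, Eq. (11) gives

$$|f-f_+|\le\tau^{-2}e^{-c\tau+o(\Lambda)}\qquad(\tau>0). \tag{21}$$

Put

$$X=\frac{f-\frac12(f_++f_-)}{\gamma},\qquad Z=\frac{X+i}{X-i}=\frac{f-f_+}{F},\qquad F=f-f_- .$$

On $I$, the function $X$ is real and $|Z|=1$. The standard Cauchy law for $X$ is equivalent to the uniform law for $Z$ on the unit circle. The obstacle is that $Z$ may have poles in the upper half plane, so we first show that it has few.

Let $D_t$ be the disc of radius $t\rho$ concentric with $D$. We use the following consequence of the Poisson–Jensen formula.

> **(PJ)** Suppose $h$ is analytic inside $D$, that $\log|h|\le o(\Lambda)$ on each $D_t$ with $t<1$, and that $\log|h|\ge-o(\Lambda)$ at some point of $D_{1/2}$. Then $h$ has $o(\Lambda)$ zeros in $D_{3/4}$. The averages of $\big|\log|h|\big|$ over $D_{3/4}$ and over its real diameter are also $o(\Lambda)$.

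*Step 1: size of $\gamma$.* Theorem 2 gives $\int_Iw\gamma\,d\lambda\ge e^{-o(\Lambda)}$. The window is exponentially small on $I\setminus D_{1/2}$, and $|\gamma|\le e^{o(\Lambda)}$. Thus (PJ) applies to $\gamma$. In particular,

$$|\log\gamma|=o(\Lambda)\quad\text{on }I\cap D_{3/4},\text{ outside a set of measure }o(\Lambda). \tag{22}$$

There is also a point of $D_{1/2}$ with $\tau\ge\rho/4$ where $|\gamma|\ge e^{-o(\Lambda)}$. Since $F=(f-f_+)-2i\gamma$, Eq. (21) gives $|F|\ge e^{-o(\Lambda)}$ at that point.

*Step 2: zeros of $F$.* Away from its poles, $\operatorname{Im}F=-\gamma<0$ on $I$. We may therefore choose $\arg F\in(-\pi,0)$ there. The residues are positive, so this choice extends to a bounded branch of $\arg F$ just above each point of $I$, including the poles. For $\tau>0$, let

$$F_0(\lambda)=\exp\left[\frac1\pi\int_I\frac{\arg F(x')}{x'-\lambda}\,dx'\right].$$

Then $\big|\log|F_0|\big|\le C\log(2\rho/\tau)$. The argument of $F/F_0$ is locally bounded near $I$, and its boundary values vanish almost everywhere. By Schwarz reflection, $F/F_0$ extends analytically to the whole interior of $D$, without poles.

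The extension satisfies $\log|F/F_0|\le o(\Lambda)+C\big|\log|\tau|\big|$. The submean inequality on unit discs removes the last term. Step 1 supplies the lower bound at one point, so (PJ) applies to $F/F_0$.

Consequently $F$ has $n=o(\Lambda)$ zeros $z_1,\dots,z_n$ in the upper half of $D_{3/4}$. The average of $\big|\log|F|\big|$ over this half disc is $o(\Lambda)$.

*Step 3: decay of $Z$.* Remove the poles by setting

$$\Pi(\lambda)=\prod_{i=1}^n\frac{\lambda-z_i}{\lambda-\bar z_i},\qquad Z_1=\Pi Z .$$

With $c$ as in (21), the function $v=\log|Z_1|+c\tau$ is subharmonic in the upper half of $D_{3/4}$ and vanishes on the diameter. Since $|\Pi|\le1$,

$$v\le o(\Lambda)+2|\log\tau|+\big|\log|F|\big| .$$

The function $\max(v,0)$, extended by zero below the axis, is subharmonic and has average $o(\Lambda)$. It is therefore $o(\Lambda)$ throughout $D_{1/2}$.

Seen from the upper half of $D_{1/4}$, the arc of the upper half of $D_{1/2}$ has harmonic measure at most $C\tau/\rho$. Thus $v\le o(1)\,\tau$ there, and

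$$|Z_1(x+i\tau)|\le e^{-c\tau/2}\qquad\text{in the upper half of }D_{1/4}. \tag{23}$$

*Step 4: equidistribution.* Let $I'$ be any subinterval of $I\cap D_{1/8}$, and let $k\ge1$. Deform $I'$ onto the other three sides of a rectangle of height $\rho/8$. Equation (23) gives $\left|\int_{I'}Z_1^k\,dx\right|\le C$, uniformly in $I'$.

On the real axis $|\Pi|=1$, and the total variation of $\arg\Pi$ is at most $2\pi n$. Integration by parts now gives

$$\left|\int_{I'}Z^k\,dx\right|=\left|\int_{I'}Z_1^k\,\Pi^{-k}\,dx\right|\le C(1+kn)=o(\Lambda). \tag{24}$$

By Weyl's criterion, $Z$ is asymptotically uniform on the circle whenever $|I'|$ is a fixed fraction of $\Lambda$. So $X$ is asymptotically standard Cauchy.

Finally, outside the exceptional sets in (17) and (22),

$$\frac{E-E_{\rm d}}{\Gamma/2}=\frac{\gamma X+O(e^{-c\Lambda})}{\gamma-e^{-\delta\Lambda}}=\left[1+o(1)\right]X+o(1).$$

The assertions about $\Gamma$ also follow from (22). To pass from $\lambda$ to $\hbar$, cover $(1/\hbar_0,\infty)$ by intervals of small fixed relative length. The density $\lambda^{-2}$ is nearly constant on each of them. Letting $\hbar_0$, and then the relative length, tend to zero proves Theorem 1. ∎

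### D. The K-CN case

For the linear K-CN minimum, Ref. [3] gives an energy of $1376\ {\rm cm}^{-1}$ and frequencies $\omega_1=275$ and $\omega_2=80\ {\rm cm}^{-1}/{\rm a.u.}$ With these values, (H2) holds for all twelve K-CN harmonic states tabulated there. The fitted surface is analytic. The theorems therefore apply to these lines, provided no other critical point lies at exactly that energy. Three consequences follow.

First, the sharp hyperbolic curves in the plot of $E/\hbar$ are lines of true eigenstates, outside an exponentially small set of $\hbar$. Their profile is Lorentzian, with full width $\Gamma$ in energy. Asymptotically, the exact level lies within $\Gamma/2$ of $E_{\rm d}$ for one half of the values of $\hbar$.

Second, the barrier action fixes the size of the largest couplings. Equation (5) gives the upper bound, and (14) and (15) give the lower bound, in

$$\frac1\Lambda\log\max_{\lambda_j\in I}\left(e^{S\lambda_j}|t_j|\right)\longrightarrow0 .$$

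Equation (14) also determines the smoothed decay width from the crossings of the bound molecule, without any statistical assumption.

Third, the line shape carries no information about chaos. One may change the potential in the sea beyond the collar in any smooth way that keeps it negative. This moves the crossings and can change the dynamics completely, but it leaves $E_{\rm d}$, $\Gamma$, and both laws intact. This agrees with the numerical finding that a Cauchy distribution does not by itself characterize chaotic tunneling [19].

## IV. Concluding remarks

For the states of a secondary well, the diabatic lines observed in Ref. [3] have been shown to exist and to obey two universal laws. The exact level is Cauchy distributed about the line, and the couplings at its avoided crossings satisfy the golden rule. The same width, determined by the barrier and a thin collar of the sea, sets the scale of both. Variation of $\hbar$ alone supplies the average usually provided by a random matrix ensemble.

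The results are asymptotic at fixed quantum numbers, and we have not estimated how small $\hbar$ must be for KCN. The proofs require a potential barrier. They do not cover the diffuse K-NC lines, the hinge states, or the frontier of scars discussed in Ref. [3].
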